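\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage[centertags]{amsmath}

\def\RR{{\mathbb R}} \def\TT{{\mathbb T}} \def\ZZ{{\mathbb Z}}
\def\cG{\mathcal{G}} \def\cN{\mathcal{N}} \def\cU{\mathcal{U}} \def\cW{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sx}{{\mathsf x}}
\newcommand{\rest}{{\mathsf s}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\diam}{diam}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{quest}{Question}
\theoremstyle{remark}
\newtheorem{obs}[teo]{Remark}
\numberwithin{equation}{section}

\title[Unavoidable intermingled basins]{Unavoidable intermingled basins on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On every closed connected manifold of dimension at least $5$, and for every $k\geq 2$, we construct an open set of $5k$-parameter families of diffeomorphisms, each of which contains a diffeomorphism with exactly $k$ physical measures whose basins are intermingled. These are hyperbolic SRB measures, and their basins cover almost every point. Intermingled basins therefore cannot be removed from finite-parameter families by perturbation, and they need neither a boundary nor a symmetry.
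\end{abstract}

\maketitle

\section{Introduction}

Kan \cite{K} found a diffeomorphism of $\TT^2\times[0,1]$ with two physical measures, one on each boundary torus, whose basins both have positive volume in every open set. This property survives perturbations that preserve the boundary (see also \cite{IKS} and \cite[Chapter 11]{BDV}).

There are now many examples without boundary. Melbourne and Windsor \cite{MW} obtained infinitely many intermingled basins in dimension $4$, and Bonatti and Potrie \cite{BP} obtained any finite or countable number of them for partially hyperbolic diffeomorphisms of $\TT^3$. See also \cite{DVY}, and \cite{FHS} for a recent non-invertible example. In all of these, the attractors lie in invariant or locally invariant submanifolds which take over the role of the boundary. These submanifolds are not normally hyperbolic, and preserving them imposes infinitely many conditions on a perturbation.

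This leaves the question of how rare intermingled basins really are on a closed manifold. It is mentioned at the beginning of \cite{BP} and is the subject of the work of Ures and V\'asquez \cite{UV}. They show that, for dynamically coherent strongly partially hyperbolic diffeomorphisms of $\TT^3$, intermingled hyperbolic physical measures require invariant tori and are not robust. One might expect the phenomenon to have infinite codimension in general, and so to be absent from generic families with finitely many parameters.

We show that this expectation is wrong. We construct families in which intermingled basins occur \emph{after any small perturbation of the family}. The attractors are fractal, and the escape route from each of them is created by adjusting five parameters. To our knowledge these are the first examples for diffeomorphisms of closed manifolds with this kind of persistence.

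\section{Precise statement of results}

\subsection{Definitions} Throughout, $M$ is a closed connected manifold of dimension $d$, with a Riemannian volume $\vol$.

\subsubsection{Physical measures and intermingled basins} The \emph{basin} $B(\mu)$ of an $f$-invariant probability $\mu$ consists of the points $x$ for which $\frac1n\sum_{j<n}\delta_{f^j(x)}$ converges weakly to $\mu$. The measure is \emph{physical} if $\vol(B(\mu))>0$. An ergodic measure is a \emph{hyperbolic SRB measure} if it has a positive Lyapunov exponent, no zero exponent, and absolutely continuous conditional measures on unstable manifolds. The basins of the physical measures $\mu_1,\dots,\mu_k$ are \emph{intermingled} if an open set which meets one of them in positive volume meets all of them in positive volume.

\subsubsection{Partial hyperbolicity} A compact invariant set is \emph{partially hyperbolic} if it has a dominated splitting $E^{cs}\oplus E^u$ with $E^u$ uniformly expanded. A \emph{Gibbs-u-state} is an invariant probability with absolutely continuous conditional measures on the leaves tangent to $E^u$. We refer to \cite{BDV} for these notions.

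\subsubsection{Families} A \emph{$C^3$ family with $n$ parameters} is a $C^3$ map $(t,x)\mapsto f_t(x)$ from $[-1,1]^n\times M$ to $M$ such that every $f_t$ is a diffeomorphism. The space of families carries the $C^3$ topology.

\subsection{Statements}

\begin{teo}\label{t.main}
Let $d\geq5$ and $k\geq2$. In every isotopy class of diffeomorphisms of $M$ there is a nonempty open set $\cU$ of $C^3$ families with $5k$ parameters such that, for every family in $\cU$, there are uncountably many parameters $t$ with the following properties:
\begin{itemize}
\item[--] $f_t$ has exactly $k$ physical measures $\mu_1,\dots,\mu_k$, and Lebesgue almost every point of $M$ lies in one of their basins;
\item[--] $\vol(B(\mu_i)\cap V)>0$ for every $i$ and every nonempty open set $V\subset M$;
\item[--] the $\mu_i$ are hyperbolic SRB measures. Their supports are disjoint and lie in a partially hyperbolic attracting set with $\dim E^u=1$.
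\end{itemize}
\end{teo}

On a real-analytic manifold, real-analytic families are dense among $C^3$ families. Hence:

\begin{cor}
If $M$ is real-analytic and $d\geq5$, then for every $k\geq 2$ every isotopy class contains a real-analytic diffeomorphism with the three properties above.
\end{cor}

\begin{obs}
The parameters that we find form a set of measure zero. We do not obtain an open set of diffeomorphisms with intermingled basins, and our method does not reach dimensions $3$ and $4$. See Section \ref{s.final}.
\end{obs}

\begin{obs}
For non-invertible maps of the interval, van Strien \cite{vS} obtained polynomials with two intermingled basins, without invariant submanifolds. There the attractors are Cantor sets of zero entropy generated by critical points of high order, and the mechanism is different from ours.
\end{obs}

\section{Tools and outline of the construction}\label{s.tools}

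We use two standard results. The first combines the work of Pesin and Sinai \cite{PS} with the absolute continuity of Pesin's stable lamination; see \cite{BV} and \cite[Chapter 11]{BDV}.

\begin{teo}\label{t.gibbs}
Let $f$ be a $C^2$ diffeomorphism and $X$ a nonempty partially hyperbolic set which is a union of unstable leaves. Then $X$ carries an ergodic Gibbs-u-state $\mu$, whose conditional densities are given by the usual product of ratios of unstable Jacobians along backward orbits. If $\int\log\|Df|_{E^{cs}}\|\,d\mu<0$, then $\mu$ is a hyperbolic SRB measure, and there are an unstable disc $I\subset X$ and $\kappa>0$ such that every disc sufficiently $C^1$-close to $I$ meets $B(\mu)$ in a set of induced measure at least $\kappa$.
\end{teo}

The second is a special case of the persistence of normally hyperbolic manifolds and of the smoothness of their strong stable foliations \cite{HPS,F}.

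\begin{teo}\label{t.hps}
Let $\phi$ be a smooth diffeomorphism of a closed manifold $N$ with $\|D\phi^{\pm1}\|\leq\Lambda$, and let $B$ be a closed ball centered at $0$. Consider $(\theta,x,z)\mapsto(m\theta,\phi(x),\tau Oz)$ near $\{0\}\times N\times B$, where $O$ is orthogonal and $m,\tau^{-1}>\Lambda^3$. Every $C^3$-close map has an invariant graph over $N$, on which it induces a map $C^2$-close to $\phi$. The local stable manifold of this graph is the graph of a $C^1$-small function $\theta=\vartheta(x,z)$ over $N\times B$. The projection along strong stable leaves from the second graph to the first commutes with the dynamics and is $C^1$-close to $(x,z)\mapsto x$.
\end{teo}

The model is a solenoid-like map with $k$ tubes, each of which will contain one attractor. Unstable curves are cut into $m$ branches, and all but one of these contract the tubes strongly (Sections \ref{s.model} and \ref{s.curves}). For a nearby family, we then choose the parameters in two stages.

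\begin{itemize}
\item Two parameters per tube give the remaining branch a parabolic fixed point $q$ in a three-dimensional center. Center orbits near $q$ converge to $q$, except for those in a thin cusp around one ray, which leave the tube. (Section \ref{s.parabolic}.)
\item Three parameters per tube make one unstable curve of the attractor meet the strong stable manifold of $q$. We may prescribe the past itinerary of this curve. (Section \ref{s.connection}.)
\end{itemize}

The cusp is then pulled back along the prescribed past. Each piece of itinerary can be used to aim it at a given open set, but it must always miss the attractor. There is room for this because the directions in the center form a $2$-sphere, while the attractor has transverse dimension at most $3/2$ (Section \ref{s.thin}). In Section \ref{s.density} we aim successively at all the sets of a countable basis.

Escaping cusps attached to a periodic orbit are part of the classical picture of riddled basins \cite{AYYK,LGYV}. Our aiming procedure is the blender argument of Bonatti and D\'iaz \cite{BD}, applied to directions. The passage from the geometry of unstable curves to the basins follows \cite{BV,DVY,BP}.

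\section{The model family}\label{s.model}

Let $D\subset\RR^3$ and $B\subset\RR^{d-4}$ be the closed unit balls, and let $U=S^1\times D\times B$, where $S^1=\RR/\ZZ$. Points of $U$ are written $(\theta,w,z)$, and $v=(w,z)$. Let $e_1,e_2,e_3$ be the standard basis of $\RR^3$, and write $\zeta=\zeta_1e_1+\zeta^\perp$. Put $r=1/(100k)$ and $o_i=50ir\,e_1$ for $1\leq i\leq k$. Let $D_i(a)$ be the closed ball of radius $ar$ about $o_i$, and $D_i=D_i(1)$.

The model has the form
\begin{equation}\label{e.model}
f^0(\theta,w,z)=\big(m\theta,\ g_\theta(w),\ \tau z+h(\theta)\big),\qquad \tau=\frac{\lambda}{10m},
\end{equation}
where $m$ is a large odd integer and $\lambda>0$ is small. The \emph{branch} $j$ is the interval $|m\theta-j|\leq1/2$, and its \emph{core} is $|m\theta-j|\leq1/5$. A branch is \emph{central} if $|j|\leq m/10$.

The constants $\delta,L,\eta,Q,C_0,\rho$ below are chosen first, then $m$, and then $\lambda$. \emph{The letter $C$ and the constants in $O(\cdot)$ may depend on $m$, but never on $\lambda$.}

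\subsection{Types of branches}
Put $\delta=1/10$. Choose $L$ so large that $L\tan(\delta/2)>10$ and that there is a set $\cN_0$ of more than $(4L)^{3/2}$ unit vectors within angle $\delta/2$ of $e_2$, with mutual angles at least $1/L$. This is possible because there is room for a constant times $L^2$ such vectors. Let $\cN\supset\cN_0\cup\{e_2\}$ be a finite $\delta/(10L)$-dense subset of the unit sphere, and put $\eta=\delta/(100L)$.

There are the following special branches, all of them central:
\begin{itemize}
\item[--] the \emph{neutral} branch $j=0$;
\item[--] the \emph{steering} branches. Each has an input direction $a_j$ and an output direction $b_j$. For every $a\in\cN$ there is one with $(a_j,b_j)=(a,e_2)$; the one with $a=e_2$ is called $\rest$. There is one more, called $\sx$, with $(a_\sx,b_\sx)=(e_2,e_1)$;
\item[--] the \emph{gate} $*$, with $(a_*,b_*)=(e_2,-e_1)$;
\item[--] finitely many \emph{transport} branches, whose number does not depend on $m$.
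\end{itemize}
All other branches are \emph{plain}. For large $m$, some plain branches are central.

For a steering branch or the gate, let $A_j$ be an orientation-preserving linear map which sends $a_j$ to $b_j/L$ and sends $a_j^\perp$ isometrically onto $b_j^\perp$. For plain and transport branches, $A_j$ is the identity.

We also attach a vector $c_j$ to each branch $j\neq0$. We set $c_*=0$. All other $c_j$ lie in the open segment between $e_1/(Q+2)$ and $e_1/(Q+1)$. Distinct steering branches have distinct $c_j$. The plain and transport branches share one further value $c$, chosen so that $c-c_\sx$ is a positive multiple of $e_1$.

Finally, for a rotation $R$ about $e_1$, let
$$\varphi_R(\zeta)=\frac{R\zeta+|\zeta|^2e_1}{1+2\zeta_1+|\zeta|^2}.$$
In the inverted coordinate $\xi=\zeta/|\zeta|^2$, this is the screw motion $\xi\mapsto R\xi+e_1$.

\subsection{The model}

\begin{prop}\label{p.model}
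There are $Q>10/r$, $C_0\geq1$ and $\rho\in(0,r/10)$ such that, for large odd $m$ and then small $\lambda$, there is a smooth map \eqref{e.model} with the following properties.
\begin{itemize}
\item[(P1)] $f^0$ embeds $U$ in its interior. Moreover $\|Dg_\theta\|\leq C_0$, $|h|\leq\lambda$, and $|\partial_\theta g_\theta|,|h'|\leq C_0m$.
\item[(P2)] On the core of the branch $j$, the map $g_\theta=:g^j$ and the vector $h(\theta)$ do not depend on $\theta$. On the neutral core $h=0$.
\item[(P3)] Outside the interval $|\theta|<0.3/m$, the map $g_\theta$ is affine on each $D_i$ and sends it into $D_i(1/2)$. Its linear part and the $\theta$-derivative of its linear part are $O(\lambda)$. For $j\neq0$,
$$g^j(o_i+\zeta)=o_i+c_j+\lambda A_j\zeta\quad\text{on }D_i.$$
If $j$ is plain and $|m\theta-j|\leq0.7$, then $g_\theta(D_i(3))\subset D_i(1/2)$.
\item[(P4)] $g^0(o_i+\zeta)=o_i+\varphi_R(\zeta)$ on $D_i(5)$, where $R$ is a quarter turn. For $|\theta|\leq0.7/m$, the map $g_\theta$ sends the ball of radius $2/Q$ about $o_i$ into $D_i(1/2)$, and $(\theta,w)\mapsto g_\theta(w)$ has $C^2$ norm $O(1)$.
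\item[(P5)] For every $w\in D\setminus\bigcup_l\inte D_l(2)$ and every $i$, there is a transport branch $j$ such that $g^j$ sends the $\rho$-neighborhood of $w$ in $D$ into $D_i(1/2)$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\Pi_1$ be a radial embedding of $D$ in the ball of radius $0.95$ which is the identity on the ball of radius $0.9$. For $0<\nu\leq 1$, obtain $\Pi_\nu$ by redefining it on each $D_i(4)$ as
$$o_i+\zeta\mapsto o_i+\big(\nu+(1-\nu)\chi(|\zeta|)\big)\zeta,$$
where $\chi$ is smooth and nondecreasing, equal to $0$ on $[0,3r]$ and to $1$ near $4r$. These are embeddings, with derivatives of each order bounded uniformly in $\nu$.

Choose a diffeomorphism $\Psi_0$ of $D$ which is given on each $D_i(5)$ by the formula in (P4), with an isotopy to the identity that fixes the points $o_i$. Set $g^0=\Psi_0\circ\Pi_1$. Join it to $\Pi_\lambda$ by first undoing $\Psi_0$ and then decreasing $\nu$ from $1$ to $\lambda$. All these maps fix the $o_i$, and their Lipschitz constants are bounded independently of $\lambda$. We can therefore choose $Q$ as required in (P4).

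For $j\neq0$ set $g^j=\Psi_j\circ\Pi_\lambda\circ\Theta_j$. Here $\Psi_j$ is a diffeomorphism of $D$ equal to $o_i+\zeta\mapsto o_i+c_j+A_j\zeta$ near each $o_i$. It is isotopic to the identity through diffeomorphisms which are affine near the $o_i$ and move them by less than $r/4$. All plain branches use the same $\Psi_j$.

The map $\Theta_j$ is the identity except on transport branches. To define these, take $w$ and $i$ as in (P5). There is an isotopy of embeddings of $D$ into itself, starting at the identity and fixing $\bigcup_l D_l$ pointwise, which carries a neighborhood of $w$ into $D_i(2)$. By compactness, finitely many such isotopies suffice, with a uniform radius $\rho$. Their endpoints are the $\Theta_j$. Undoing $\Psi_j$ and $\Theta_j$ joins each $g^j$ to $\Pi_\lambda$.

Write $\theta=(j+s)/m$ with $|j|\leq(m-1)/2$. Put $g_\theta=g^j$ for $|s|\leq0.2$, follow the chosen path for $0.2\leq|s|\leq0.3$, and put $g_\theta=\Pi_\lambda$ elsewhere. Only finitely many paths are used, so $C_0$ does not depend on $m$ or $\lambda$.

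It remains to make $f^0$ injective. For $0.4\leq s\leq0.6$, compose $g_\theta$ with a multiplication of the coordinate $w_3$ by a factor which decreases from $1$ to $r/100$ and returns to $1$. The factor is $r/100$ on $[0.42,0.58]$. For $j=(m-1)/2$ only, add on the latter interval a translation along $e_3$, whose length increases from $0$ to $r/10$ and returns to $0$. The length is $r/10$ on $[0.45,0.55]$.

Let $h$ have only its first coordinate nonzero, equal to $\lambda j/m$ for $|s|\leq0.45$. Interpolate between consecutive values on $[0.45,0.55]$, with the same profile for every $j$. If $\theta\neq\theta'$ and $m\theta=m\theta'$, then either $|h(\theta)-h(\theta')|\geq\lambda/m>2\tau$, or the translation makes $g_\theta(D)$ and $g_{\theta'}(D)$ disjoint. This proves (P1), and the other properties hold by construction.
\end{proof}

\subsection{Extension to $M$}
Embed $U$ in $\RR^d$ as a neighborhood of a round circle. Embedded circles in $\RR^d$ are all isotopic. Hence two orientation-preserving embeddings of $U$ in $\RR^d$ are isotopic when their derivatives along the circle define the same element of $\pi_1(GL^+_d)=\ZZ/2\ZZ$. This is the case for the inclusion and $f^0$, because $m$ is odd and the loop $\theta\mapsto Dg_\theta(o_1)$ is contractible: every path in it is retraced. So $f^0$ extends to a diffeomorphism of $\RR^d$ which is compactly isotopic to the identity.

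Every isotopy class of $M$ contains a map which is, in some coordinate ball, the identity or the reflection in the last coordinate. We obtain an extension $F$ of $f^0$ in that class. In the second case, $z$ is replaced by its reflection in \eqref{e.model}, which affects none of the arguments.

Choose a smooth positive density on $M$ which equals $F_*\vol$ near $f^0(U)$, is at most $\frac12\vol$ outside $\inte U$, and has total mass $\vol(M)$. The excess mass is placed in $\inte U\setminus f^0(U)$. Since $M\setminus f^0(U)$ is connected, Moser's theorem \cite{Mo} gives an isotopy supported in it which carries $F_*\vol$ to this density. After composing $F$ with its endpoint, we have:
\begin{itemize}
\item[(P6)] The Jacobian of $F^{-1}$ is at most $1/2$ outside $\inte U$.
\end{itemize}

\subsection{The parameters}
Let $t=(\alpha_i,\beta_i,y_i)_{1\leq i\leq k}$, where $\alpha_i,\beta_i\in\RR$ and $y_i\in\RR^3$. It ranges over $[-2\lambda,2\lambda]^{5k}$, which we identify with the unit cube. On the neutral core, we follow $g_\theta$ by
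$$o_i+\zeta\mapsto o_i+\zeta+\alpha_ie_1+\beta_i\zeta^\perp\quad\text{on }D_i(6).$$
On the core of the gate, we follow $g_\theta$ by the translation by $y_i$ on $D_i(6)$. These modifications are cut off inside $D_i(10)$ and inside $|s|<0.3$. In that range different branches have different heights $h$, so the modifications are realized by following $F$ with diffeomorphisms supported in $\inte U$. In particular (P6) is preserved, and so are the bounds of (P1), after enlarging $C_0$. This defines the \emph{model family}.

The set $\cU$ will be a small $C^3$ neighborhood of the model family. From now on we fix $(f_t)\in\cU$. \emph{The letter $\eps$ denotes any quantity that tends to $0$ as $\cU$ shrinks, with $m$ and $\lambda$ fixed.}

\begin{lema}\label{l.enter}
For every $t$, almost every orbit of $f_t$ enters $\inte U$.
\end{lema}

\begin{proof}
The set $Y$ of points whose forward orbit avoids $\inte U$ satisfies $Y\subset f_t^{-1}(Y)$. By (P6), $\vol(Y)\leq(\frac12+\eps)\vol(Y)$.
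\end{proof}

\section{Unstable curves of nearby families}\label{s.curves}

\subsection{Graph transforms}
Put $S_0=3C_0$. By (P1), the cone field $|\dot v|\leq S_0|\dot\theta|$ is strictly invariant and expanded. So $\bigcap_n f_t^n(U)$ is partially hyperbolic with $\dim E^u=1$, and $E^{cs}$ is $\eps$-close to the fibers $\{\theta=\text{const}\}$.

Let $J=[-0.6,0.6]$ and $J_0=[-0.15,0.15]$. Let $\cG$ be the set of $C^1$ maps $\gamma\colon J\to D\times B$ such that $|\dot\gamma|\leq S_0$ and $\dot\gamma$ is $S_1$-Lipschitz. We identify $\gamma$ with its graph, a curve in $U$, and call $\gamma|_{J_0}$ its \emph{central part}. Write $\|\gamma\|=\max(\sup|\gamma|,\sup|\dot\gamma|)$, and $\|\gamma\|_0$ for the same norm on $J_0$. The space $\cG$ is compact for $\|\cdot\|$. Let $\cG_i$ be the set of graphs with values in $D_i\times B$.

For $|j|\leq(m+1)/2$, let $T_j\gamma$ be the part of the lifted curve $f_t(\gamma)$ that lies over $j+J$, translated back to $J$. For a suitable $S_1$, the usual graph transform estimates give $T_j(\cG)\subset\cG$, and $T_j\gamma$ is continuous in $(t,\gamma)$. The image of $\gamma|_{[-1/2,1/2]}$ is covered by the curves $T_j\gamma|_{[-1/2,1/2]}$. For a central branch, $T_j\gamma$ depends only on the central part of $\gamma$.

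\begin{lema}\label{l.reach}
The central part of every $T_j\gamma$ has slope less than $\rho$. If it has a point whose $w$-coordinate lies outside $\bigcup_lD_l(2)$, then for \emph{every} $i$ two further graph transforms take it into $\cG_i$. Otherwise one graph transform takes it into \emph{some} $\cG_i$.
\end{lema}

\begin{proof}
By (P2) the slope is at most $C_0S_0/m+\eps$. In the first case use (P5), followed by a central plain branch. In the second case use a central plain branch and (P3).
\end{proof}

We next compare the transforms of two graphs. Let $G_\theta(v)$ be the fiber map of the model family at the parameter $t$. For $\gamma,\gamma'\in\cG_i$, put $\Delta=\gamma'-\gamma$ and $\Delta^+=T_j\gamma'-T_j\gamma$. Suppose that the point of $\gamma$ over $\theta$ is sent to the point of $T_j\gamma$ over $\theta^+$. Then
\begin{align}
\big|\Delta^+(\theta^+)-\big(G_\theta(\gamma'(\theta))-G_\theta(\gamma(\theta))\big)\big|&\leq\eps|\Delta(\theta)|,\label{e.value}\\
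|\dot\Delta^+(\theta^+)|\leq\Big(\frac{\|DG_\theta\|}m+\eps\Big)|\dot\Delta(\theta)|
&+\Big(\frac{\|\partial_\theta DG_\theta\|+S_0\|D^2G_\theta\|}m+\eps\Big)|\Delta(\theta)|,\label{e.slope}
\end{align}
where the norms are suprema over $D_i\times B$.

To see this, solve $f_t(\theta,v)=(\theta^++j,v^+)$ for $(\theta,v^+)$ as a function of $(\theta^+,v,t)$. This function is $C^2$-close to the one for the model, in which $\theta=(\theta^++j)/m$. So the points $(\theta,v)\in\gamma$ and $(\theta',v')\in\gamma'$ which are sent over $\theta^+$ satisfy $|\theta'-\theta|\leq\eps|v'-v|$. It follows that $v'-v$ and $\dot\gamma'(\theta')-\dot\gamma(\theta)$ differ from $\Delta(\theta)$ and $\dot\Delta(\theta)$ by at most $\eps|\Delta(\theta)|$. This gives \eqref{e.value}. The new slope is a function of $(\theta^+,v,\dot\gamma(\theta))$ which is $C^1$-close to $(\partial_\theta G_\theta(v)+DG_\theta(v)\dot\gamma(\theta))/m$, and this gives \eqref{e.slope}. The same computation shows that, for fixed $\gamma$, the difference between $T_j\gamma$ and its counterpart for the model is $\eps$-Lipschitz in $t$ for the uniform norm.

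Combining these estimates with (P3) and (P4) gives:

\begin{lema}\label{l.contract}
For $j\neq0$, the map $T_j$ sends $\cG_i$ into itself and has Lipschitz constant $O(\lambda)$. The central part of $T_j\gamma$ is $O(\lambda)$-close, for $\|\cdot\|_0$, to the constant $(o_i+c_j,0)$. For a steering branch or the gate, $T_j$ is $2\lambda$-Lipschitz for $\|\cdot\|_0$. Finally, $\|T_0\gamma-T_0\gamma'\|\leq C\|\gamma-\gamma'\|_0$ on $\cG_i$.
\end{lema}

\subsection{Steering a pair of curves}
The \emph{vector} of a pair $(\gamma,\gamma')$ in $\cG_i$ is the $w$-component $u\in\RR^3$ of $\Delta(0)$. The pair is \emph{regular} if $u\neq0$ and $\|\Delta-(u,0)\|_0\leq\eta|u|$.

\begin{lema}\label{l.steer}
Let $j$ be a steering branch or the gate. If $(\gamma,\gamma')$ is regular with vector $u$, then $(T_j\gamma,T_j\gamma')$ is regular, and its vector $u^+$ satisfies $|u^+-\lambda A_ju|\leq2\eta\lambda|u|$. In particular
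\begin{equation}\label{e.steer}
\frac{\lambda}{2L}|u|\leq|u^+|\leq2\lambda|u|,\qquad\angle(u^+,A_ju)\leq\frac\delta{10}.
\end{equation}
\end{lema}

\begin{proof}
On the core of $j$, the map $G_\theta$ is affine on $D_i\times B$ and independent of $\theta$. The estimate for $u^+$ follows from \eqref{e.value}, and it implies \eqref{e.steer} because $|u|/L\leq|A_ju|\leq|u|$. By \eqref{e.value} and \eqref{e.slope}, both $\dot\Delta^+$ and the $z$-component of $\Delta^+$ are at most $(\lambda\eta/m+\eps)|u|$ on $J_0$. For large $m$ this is less than $\eta|u^+|/2$, so the new pair is regular.
\end{proof}

We say that $j'$ \emph{may follow} $j$ if $\angle(a_{j'},b_j)\leq\delta/2$. When $j$ is the last branch applied to the first curve of a regular pair, we call the pair \emph{inside} if $\angle(u,b_j)\leq\delta$, and \emph{outside} otherwise.

Let $\Omega$ be a closed $2$-disc. A continuous family of regular pairs $(\gamma,\gamma_p)$, $p\in\Omega$, with vectors $u(p)$, is \emph{crossing} if the pairs with $p\in\partial\Omega$ are outside and the map $p\mapsto u(p)/|u(p)|$ has nonzero degree over $b_j$.

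\begin{lema}\label{l.cone}
Suppose that $j'$ may follow $j$. Then $T_{j'}$ sends an outside pair to a pair with $\angle(u^+,b_{j'})>\pi/3$, which is again outside. It sends a crossing family to a crossing family.
\end{lema}

\begin{proof}
An outside pair has $\angle(u,a_{j'})>\delta/2$. The map $A_{j'}$ multiplies the tangent of this angle by $L$ if it is acute, and keeps it at least $\pi/2$ otherwise. So $\angle(A_{j'}u,b_{j'})>\arctan10$, and the first claim follows from \eqref{e.steer}.

For a crossing family, the degrees of $u/|u|$ over $b_j$ and over $a_{j'}$ agree. The latter is the degree of $A_{j'}u/|A_{j'}u|$ over $b_{j'}$. The geodesic homotopy from this map to $u^+/|u^+|$ avoids $b_{j'}$ on $\partial\Omega$.
\end{proof}

\section{The first choice of parameters, a parabolic point}\label{s.parabolic}

\subsection{Reduction to the center}
Near $\{0\}\times D_i(5)\times B$ the model is a product. Regard $t$ as an additional center variable, extend the center map to a closed manifold with bounds independent of $m$ and $\lambda$, and cut off the perturbation. Theorem \ref{t.hps} then applies, and $t$ is constant on strong stable leaves.

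A graph $\gamma$ whose central part lies in $D_i(4)\times B$ meets the hypersurface $\theta=\vartheta$ in exactly one point. Let $P(\gamma)\in\RR^3$ be the $w$-coordinate of the strong stable projection of that point. Whenever both sides are defined,
\begin{equation}\label{e.semi}
P(T_0\gamma)=\phi_{i,t}(P(\gamma)),
\end{equation}
where $\phi_{i,t}(w)$ is $\eps$-close, in $C^2$ with respect to $(w,t)$, to the center map of the model. If the intersection point of $\gamma$ lies over $\theta$, and $\Delta_w$ is the $w$-component of $\gamma'-\gamma$, then
\begin{equation}\label{e.P}
\big|P_{t'}(\gamma')-P_t(\gamma)-\Delta_w(\theta)\big|\leq\eps\Big(\sup_{J_0}|\gamma'-\gamma|+|t'-t|\Big).
\end{equation}

We require $\phi_{i,t}$ to have a fixed point $q_i=o_i+\zeta$ at which the real eigenvalue is $1$ and the two complex eigenvalues have modulus $1$. These are five equations in $(\zeta,\alpha_i,\beta_i)$. For the model they hold at the origin, where their linearization is
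$$(\zeta,\alpha_i,\beta_i)\mapsto\big(\alpha_ie_1+(R-\mathrm{Id})\zeta^\perp,\ -2\zeta_1,\ \beta_i-2\zeta_1\big).$$
This map is invertible. By the implicit function theorem, the equations for all $i$ can be solved together, giving $\alpha_i$, $\beta_i$ and $q_i-o_i$ as $C^1$-small functions of
$$y=(y_1,\dots,y_k),\qquad|y_i|\leq\lambda.$$
From now on we use only these parameters and write $f_y$. We often omit $i$ and $y$ from the notation.

\subsection{Dynamics near the parabolic point}
Choose affine coordinates $\zeta$ centered at $q$, which are $\eps$-close to $w-o_i$ and continuous in $y$, such that $D\phi(q)$ is a rotation $R'$ about $e_1$. Then $\phi-\varphi_{R'}$ has vanishing $1$-jet at $0$ and $C^2$ norm at most $\eps$. In the coordinate $\xi=\zeta/|\zeta|^2$, for $|\xi|\geq1/(3r)$, the map $\phi$ therefore reads
\begin{equation}\label{e.screw}
\xi\mapsto R'\xi+e_1+E(\xi),\qquad|E(\xi)|\leq\eps,\quad\|DE(\xi)\|\leq\eps/|\xi|.
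\end{equation}
Define the compact set
$$\Sigma=\{q\}\cup\{\xi:\ \xi_1+|\xi^\perp|\geq Q\}.$$
It is contained in $\{|\zeta|\leq\sqrt2/Q\}$. For small $\lambda$, it contains every $\zeta$ with $|\zeta|=O(\lambda)$ and $\angle(\zeta,-e_1)\geq1$.

\begin{lema}\label{l.parabolic}
One has $\phi(\Sigma)\subset\Sigma$ and $\bigcap_n\phi^n(\Sigma)=\{q\}$. For $\zeta,\zeta'\in\Sigma$ and $n\geq0$,
$$|\phi^n\zeta|\leq\frac{5|\zeta|}{1+n|\zeta|},\qquad
|\phi^n\zeta-\phi^n\zeta'|\leq\frac{100\,|\zeta-\zeta'|}{1+n\min(|\zeta|,|\zeta'|)}.$$
\end{lema}

\begin{proof}
By \eqref{e.screw}, both $\xi_1+|\xi^\perp|$ and $\xi_1+2|\xi^\perp|$ increase by at least $1/2$ at each step. The first fact gives the first two claims. On $\Sigma$, the second function lies between $|\xi|/\sqrt2$ and $\sqrt5|\xi|$. So the $n$-th iterate satisfies $|\xi^{(n)}|\geq(|\xi|+n)/5$, which is the first inequality.

By the bound on $DE$, the $l$-th step multiplies the distance between two orbits in the coordinate $\xi$ by at most $(1+\eps/|\xi^{(l)}|)(1+\eps/|\xi'^{(l)}|)$. Hence
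$$|\xi^{(n)}-\xi'^{(n)}|\leq4(1+n|\zeta|)^{1/2}(1+n|\zeta'|)^{1/2}|\xi-\xi'|.$$
The second inequality follows from the first and the identity $|\zeta-\zeta'|=|\zeta||\zeta'||\xi-\xi'|$.
\end{proof}

\begin{lema}\label{l.escape}
Let $\zeta\colon\Omega\to\{0<|\zeta|\leq3r\}$ be continuous. Suppose that $\zeta(\partial\Omega)\subset\Sigma$ and that $\zeta/|\zeta|$ has nonzero degree over $-e_1$. Then the orbit of some $\zeta(p)$ leaves the ball $|\zeta|\leq3r$, and its first point outside that ball satisfies $|\zeta|<3.1r$.
\end{lema}

\begin{proof}
Suppose that no orbit leaves. Interpolate each step of \eqref{e.screw} by the maps $\xi\mapsto (R')^\sigma\xi+\sigma(e_1+E(\xi))$, $0\leq\sigma\leq1$. This gives a homotopy of the disc in $\{\xi\neq0\}$ during which the boundary stays in $\Sigma$, and so never has direction $-e_1$. After finitely many steps $\xi_1>0$ on the whole disc. The degree over $-e_1$ is then zero, a contradiction. The last claim holds because one step changes $|\xi|$ by less than $2$.
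\end{proof}

\subsection{The candidate attractor}
A \emph{history} of $\gamma\in\cG_i$ is a sequence of branches $j_1,j_2,\dots$ and of graphs $\gamma=\gamma_0,\gamma_1,\dots$ in $\cG_i$ such that
$$\gamma_{n}=T_{j_{n+1}}\gamma_{n+1}\quad\text{and}\quad P(\gamma_n)\in\Sigma\qquad\text{for all }n\geq0.$$
Let $K=K_i(y)$ be the set of graphs which have a history, and let $K^{j}$ be the set of those which have a history with $j_1\neq j$. Histories pass to limits. So these sets are compact and depend upper semicontinuously on $y$.

\begin{lema}\label{l.position}
Let $\gamma\in K$ have a history starting with $j_1$. Then its central part is $O(\lambda)$-close, for $\|\cdot\|_0$, to a constant $(o_i+xe_1,0)$, where $xe_1=c_{j_1}$ if $j_1\neq0$, and $0\leq x\leq1/(Q+2)$ if $j_1=0$. Moreover $T_j(K)\subset K$ for all $j\neq*$.
\end{lema}

\begin{proof}
For $j_1\neq0$ the first claim is in Lemma \ref{l.contract}. The map $T_0$ at least halves the slope of the central part, up to adding $\eps$, and it makes the $z$-component $O(\lambda)$. Thus all central parts in $K$ have slope $O(\lambda)$, and for $j_1=0$ it suffices to locate $P(\gamma)$.

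If the history consists of zeros, then $P(\gamma)=q$ by Lemma \ref{l.parabolic}. Otherwise $\gamma=T_0^nT_j\gamma'$ with $n\geq1$ and $j\neq0$. If $j=*$, then $P(T_*\gamma')$ is a point of $\Sigma$ with $|\zeta|=O(\lambda)$, and the same holds for $P(\gamma)$ by Lemma \ref{l.parabolic}. If $j\neq*$, then by \eqref{e.screw} the $\xi$-coordinate of $P(\gamma)$ is within $O(\lambda)+n\eps$ of $(|c_j|^{-1}+n)e_1$, and $|c_j|^{-1}+n>Q+2$. Inverting gives the claim.

Now let $\gamma\in K$. For $j\neq0,*$, we have $T_j\gamma\in\cG_i$, and $P(T_j\gamma)$ is $O(\lambda)$-close to $o_i+c_j$, so it lies in $\Sigma$. For $j=0$, the central part of $\gamma$ has its $w$-coordinate within $2/Q$ of $o_i$. So $T_0\gamma\in\cG_i$ by (P4), and $P(T_0\gamma)\in\Sigma$ by \eqref{e.semi}.
\end{proof}

By the choice of the vectors $c_j$, we deduce:

\begin{cor}\label{c.born}
Let $j$ be a steering branch, $\gamma\in T_j(\cG_i)$ and $\gamma'\in K^{j}$. Then $(\gamma,\gamma')$ is regular. Its vector has length at least $1/C$ and makes an angle $O(\lambda)$ with $e_1$ or $-e_1$. If $j\neq\sx$, the pair is outside.
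\end{cor}

\section{The second choice of parameters, a connection}\label{s.connection}

By Lemma \ref{l.position}, a curve can leave $K$ only through the gate. We now place the gate.

A \emph{word} is a sequence $\omega=(\omega_1,\omega_2,\dots)$ of steering branches such that $\omega_n$ may follow $\omega_{n+1}$ for all $n$, and the gate may follow $\omega_1$. It is read as a past itinerary, with $\omega_1$ the most recent branch. The set $\cW$ of words is compact in the product topology. By Lemma \ref{l.contract}, a word determines a unique sequence of graphs $\gamma^\omega_n\in\cG_i$ with
$$\gamma^\omega_{n-1}=T_{\omega_n}\gamma^\omega_n.$$
These graphs belong to $K$ and depend continuously on $(\omega,y)$. An element of $\cW^k$, giving one word for each tube, is written $\boldsymbol\omega=(\omega^1,\dots,\omega^k)$.

\begin{lema}\label{l.touch}
For every $\boldsymbol\omega\in\cW^k$ there is a unique $y=y(\boldsymbol\omega)$ such that
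\begin{equation}\label{e.touch}
P\big(T_*\gamma_0^{\omega^i}\big)=q_i\qquad\text{for }i=1,\dots,k.
\end{equation}
It depends continuously on $\boldsymbol\omega$.
\end{lema}

\begin{proof}
We seek a fixed point of the map $\Phi$ with components $\Phi_i(y)=y_i-P(T_*\gamma_0^{\omega^i})+q_i$. By (P3) and the definition of $y_i$, we have $|\Phi_i|\leq\lambda r+\eps<\lambda$.

In the model, the steering cores do not depend on the parameters. Since the steering branches contract, the central part of $\gamma_0^{\omega^i}$ is $\eps$-Lipschitz in $y$ for the uniform norm. The same then holds for the central part of $T_*\gamma_0^{\omega^i}-(y_i,0)$. By \eqref{e.P}, and because $q_i$ is $\eps$-Lipschitz, $\Phi$ is $\eps$-Lipschitz. So it is a contraction of $\{|y_i|\leq\lambda\}$ which depends continuously on $\boldsymbol\omega$.
\end{proof}

Fix $\boldsymbol\omega$, the parameter $y(\boldsymbol\omega)$ and a tube $i$, and write $\omega=\omega^i$. The pairs \emph{born at position $n$} are the pairs $(\gamma^\omega_{n-1},\gamma)$ with $\gamma\in K^{\omega_n}$. They are regular by Corollary \ref{c.born}. Position $n$ is \emph{harmless} if all of them are outside after $T_{\omega_{n-1}},\dots,T_{\omega_1}$ have been applied. We call $\boldsymbol\omega$ \emph{sound} if all positions of all its words are harmless. Two facts will be used repeatedly.

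\begin{itemize}
\item[(H1)] A position with $\omega_n\neq\sx$ is harmless, by Corollary \ref{c.born} and Lemma \ref{l.cone}.
\item[(H2)] For fixed $i$ and $n$, harmlessness is an open condition on $\boldsymbol\omega$. Indeed, being outside is an open condition, $y(\boldsymbol\omega)$ is continuous, and $K^{\omega_n}$ is upper semicontinuous.
\end{itemize}

\begin{lema}\label{l.invariant}
If $\boldsymbol\omega$ is sound, then $T_j(K_i)\subset K_i$ for all $i$ and $j$. Distinct sound elements of $\cW^k$ have distinct parameters.
\end{lema}

\begin{proof}
Only $j=*$ remains to be considered. Take $\gamma\in K$ with a history $(j_n)$. If $(j_n)=\omega$, then $\gamma=\gamma_0^\omega$ and $P(T_*\gamma)=q\in\Sigma$.

Otherwise, let $n$ be the first index with $j_n\neq\omega_n$. The pair $(\gamma^\omega_0,\gamma)$ is the image of a pair born at position $n$, so it is outside. By Lemma \ref{l.cone}, the pair $(T_*\gamma_0^\omega,T_*\gamma)$ has a vector $u$ with $\angle(u,-e_1)>\pi/3$, and $|u|=O(\lambda)$. By \eqref{e.P} and \eqref{e.touch}, the coordinate $\zeta$ of $P(T_*\gamma)$ satisfies
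\begin{equation}\label{e.zetau}
|\zeta-u|\leq2\eta|u|.
\end{equation}
So $P(T_*\gamma)\in\Sigma\setminus\{q\}$, and $T_*\gamma\in K$. Taking $\gamma=\gamma_0^{\omega'}$ for a word $\omega'\neq\omega$ shows that $\omega'$ does not satisfy \eqref{e.touch} at the same parameter.
\end{proof}

We say that an open set $V\subset M$ \emph{reaches} the tube $i$ if some forward iterate of $V$ contains a graph of $\cG_i$. This is an open condition on $y$.

\begin{prop}\label{p.srb}
Let $\boldsymbol\omega$ be sound and $f=f_{y(\boldsymbol\omega)}$. Then $f$ has hyperbolic SRB measures $\mu_i$ supported in $S^1\times D_i\times B$, for $1\leq i\leq k$, whose basins cover almost every point of $M$. If $V$ reaches the tube $i$, then $\vol(V\cap B(\mu_i))>0$.
\end{prop}

\begin{proof}
The fixed graph $\gamma_\rest$ of $T_\rest$ in $\cG_i$ belongs to $K_i$ and is the local unstable manifold of a fixed point $p_i$. By Lemma \ref{l.invariant}, the union of the curves $\gamma|_{[-1/2,1/2]}$, $\gamma\in K_i$, is compact and forward invariant. So the closure $X_i$ of $W^u(p_i)$ lies in $S^1\times D_i\times B$.

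Let $\mu_i$ be an ergodic Gibbs-u-state on $X_i$. On unstable graphs, its conditional densities with respect to $d\theta$ vary by a factor at most $1+\eps$. Hence the strip $|\theta|\leq0.3/m$ has measure less than $1/2$. On $X_i$, the norm $\|Df|_{E^{cs}}\|$ is $O(1)$ in this strip and $O(\lambda)$ outside it. For small $\lambda$, the integral in Theorem \ref{t.gibbs} is therefore negative.

The curve $W^u(p_i)$ contains arcs arbitrarily $C^1$-close to the arc $I$ of Theorem \ref{t.gibbs}, and $T_\rest^n\gamma\to\gamma_\rest$ uniformly for $\gamma\in\cG_i$. So every graph of $\cG_i$ meets $B(\mu_i)$ in a set whose length is bounded below. If $V$ reaches the tube $i$, then after one more plain branch an iterate of $V$ contains a graph with values in the interior of $D_i\times B$. It also contains the small translates of this graph, and Fubini's theorem gives the last claim.

By Lemma \ref{l.reach}, every graph of $\cG$ meets $\bigcup_iB(\mu_i)$ in a set whose length is bounded below. Every point of a circle $S^1\times\{v\}$ lies in arbitrarily short arcs which iterates of $f$ send onto graphs of $\cG$ with bounded distortion. So the complement of the basins has no density point on this circle. By Fubini's theorem the basins cover almost all of $U$, and by Lemma \ref{l.enter} almost all of $M$.
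\end{proof}

\section{The attractors are thin}\label{s.thin}

The neutral branch barely moves points near $q$. A piece of $K$ at distance $x$ from $q$ thus has about $1/x$ images of comparable size. The following estimate shows that this does not make $K$ too large. It holds for every $\boldsymbol\omega$.

\begin{prop}\label{p.thin}
At the parameter $y(\boldsymbol\omega)$, each $K_i\subset(\cG,\|\cdot\|)$ has zero $3/2$-dimensional Hausdorff measure.
\end{prop}

\begin{proof}
Let $\gamma,\gamma'\in K$, and suppose that $P(\gamma)$ and $P(\gamma')$ both satisfy $|\zeta|\geq x$, where $0<x\leq1$. Put
$$d_n=\|T_0^n\gamma-T_0^n\gamma'\|_0,\qquad\ell_n=|\phi^nP(\gamma)-\phi^nP(\gamma')|.$$
Apply \eqref{e.value} and \eqref{e.slope} on the neutral core, where $\partial_\theta G_\theta=0$ and the derivatives of $G_\theta$ are bounded independently of $m$. The derivative and the $z$-component of $T_0^{n+1}\gamma-T_0^{n+1}\gamma'$ are then at most $d_n/10$ on $J_0$. By \eqref{e.P}, its $w$-component is at most $\ell_{n+1}+\eps d_{n+1}$ at one point. Hence
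\begin{equation}\label{e.rec}
d_{n+1}\leq2\ell_{n+1}+d_n/2.
\end{equation}
Lemma \ref{l.parabolic} gives $\ell_n\leq Cd_0/(1+nx)$. With \eqref{e.rec} and the last claim of Lemma \ref{l.contract}, this yields
\begin{equation}\label{e.T0}
\|T_0^n\gamma-T_0^n\gamma'\|\leq\frac{C}{1+nx}\|\gamma-\gamma'\|.
\end{equation}
Inequality \eqref{e.rec} holds for all $\gamma,\gamma'\in K$. In particular, at most one graph has a history consisting of zeros.

Apart from this graph and the countably many graphs $T_0^nT_*\gamma_0^\omega$, every element of $K$ has one of the following two forms.
\begin{itemize}
\item[(a)] $T_0^nT_j\gamma$, with $n\geq0$, $j\neq0,*$ and $\gamma\in K$. Here \eqref{e.T0} applies with $x=1/(2Q)$, so $T_0^nT_j$ has Lipschitz constant at most $C\lambda/(1+n)$ on $K$.
\item[(b)] $T_0^nS_l\gamma$, with $n\geq0$ and $l\geq1$, where $S_l=T_*T_{\omega_1}\cdots T_{\omega_{l-1}}$, $\gamma\in K^{\omega_l}$ and $S_l\gamma\in K$. By Corollary \ref{c.born}, \eqref{e.steer} and \eqref{e.zetau}, the point $P(S_l\gamma)$ has $|\zeta|\geq(\lambda/C)^l$. (Inequality \eqref{e.zetau} uses only \eqref{e.touch} and the regularity of the pair.) On the set of such $\gamma$, the map $T_0^nS_l$ therefore has Lipschitz constant at most $(C\lambda)^l/(1+n(\lambda/C)^l)$.
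\end{itemize}
For $0<x\leq1$ one has $\sum_{n\geq0}(1+nx)^{-3/2}\leq3/x$. So the $3/2$-th powers of all these Lipschitz constants have sum at most
$$C\lambda^{3/2}+\sum_{l\geq1}(C\lambda^{1/2})^l,$$
which is less than $1/2$ for small $\lambda$.

Let $H$ be the infimum of $\sum(\diam Z_n)^{3/2}$ over all countable covers $(Z_n)$ of $K$. It is finite because $K$ is bounded. The decomposition above gives $H\leq H/2$, so $H=0$.
\end{proof}

\section{Density of the basins}\label{s.density}

Call $\boldsymbol\omega$ \emph{finite} if each of its words is eventually equal to $\rest$. The main step is the following.

\begin{prop}\label{p.step}
Let $\boldsymbol\omega$ be finite and sound, and let $V\subset M$ be a nonempty open set. Every neighborhood of $\boldsymbol\omega$ contains infinitely many finite sound $\boldsymbol\omega'$ such that $V$ reaches every tube under $f_{y(\boldsymbol\omega')}$.
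\end{prop}

We first work at the parameter $y(\boldsymbol\omega)$. By Lemma \ref{l.enter}, an iterate of $V$ contains an arc of a circle $S^1\times\{v\}$, so a further iterate contains a graph of $\cG$. By Lemma \ref{l.reach}, $V$ reaches some tube $i$. After one more plain branch, an iterate $f^{n_0}(V)$ contains a graph $\gamma_0\in\cG_i$ whose central part is $O(\lambda)$-close to $(o_i+c,0)$.

Choose a small closed disc $\Omega\subset e_1^\perp$ centered at $0$, such that the translates
$$\gamma_p=\gamma_0+(p,0),\qquad p\in\Omega,$$
lie in $\cG_i$ and in $f^{n_0}(V)$. Put $\bar\gamma=T_\sx\gamma_\rest$, where $\gamma_\rest$ is the fixed graph of $T_\rest$ in $\cG_i$. By the choice of $c$, for small $\Omega$ the pairs $(\bar\gamma,\gamma_p)$ are regular, and their vectors make an angle $O(\lambda)$ with $e_1=b_\sx$.

A \emph{block} is a nonempty finite sequence of steering branches other than $\sx$, listed in the order in which they are applied, such that the first may follow $\sx$ and each of the others may follow its predecessor. We write $T_\sigma$ for the composition of the graph transforms of a block $\sigma$.

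\begin{lema}\label{l.aim}
There is a block $\sigma$ such that the family $(T_\sigma\bar\gamma,T_\sigma\gamma_p)_{p\in\Omega}$ is crossing.
\end{lema}

\begin{proof}
Let $u_n(p)$ be the vector of the pair $(\bar\gamma,\gamma_p)$ after $n$ steps. At each step, use a branch with output $e_2$ whose input is within $\delta/(10L)$ of the direction of $u_n(0)$. By \eqref{e.steer}, $\angle(u_{n+1}(0),e_2)\leq\delta/4$. So each branch chosen in this way may follow the previous one, and the pair with $p=0$ is always inside.

Call a nonzero vector \emph{transverse} if its angle with the current output direction lies in $[\pi/4,3\pi/4]$. For $p\neq p'$, the pair $(\gamma_p,\gamma_{p'})$ is regular, with the transverse vector $p'-p$. A transverse vector $u$ has a component of length at least $0.6|u|$ orthogonal to the next input direction. By Lemma \ref{l.steer}, the next vector is again transverse and has length at least $\lambda|u|/2$. Therefore
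\begin{equation}\label{e.transverse}
u_n(p')-u_n(p)\ \text{ is transverse, of length at least }(\lambda/2)^n|p'-p|.
\end{equation}

On the other hand, if a pair is inside after a step, then $|u^+|\leq2\lambda|u|/L$, because the component of $A_ju$ along $b_j$ has length at most $|u|/L$. Since $L>4$, comparison with \eqref{e.transverse} shows that every pair with $p\neq0$ is eventually outside. By Lemma \ref{l.cone} and compactness, there is $n\geq 1$ at which all the pairs with $p\in\partial\Omega$ are outside.

By \eqref{e.transverse}, the map $p\mapsto u_n(p)/|u_n(p)|$ is injective on the set of $p$ whose pair is inside. So its value at $0$ has exactly one preimage, near which the map is a local homeomorphism by invariance of domain. The degree over that value is $\pm1$, and it equals the degree over $e_2$.
\end{proof}

\begin{lema}\label{l.miss}
The block $\sigma$ can be extended to a block $\sigma'$ such that the pair $(T_{\sigma'}\bar\gamma,T_{\sigma'}\gamma)$ is outside for every $\gamma\in K^{\sx}$.
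\end{lema}

\begin{proof}
All the pairs $(\bar\gamma,\gamma)$ with $\gamma\in K^\sx$ are regular, with vectors of length at least $1/C$. We extend $\sigma$ by branches with input in $\cN_0$ and output $e_2$. These may be used in any order, and we identify them with their inputs. Say that $\gamma\in K^\sx$ \emph{follows} a sequence $(a_n)\in\cN_0^{\mathbb N}$ if the pair $(T_\sigma\bar\gamma,T_\sigma\gamma)$ is inside after each of the steps $a_1,a_2,\dots$. In that case, by \eqref{e.steer}, its vector just before step $n$ is within angle $1/(5L)$ of $a_n$.

Suppose that $\gamma$ follows $(a_n)$, that $\gamma'$ follows $(a'_n)$, and that the two sequences first differ at the index $n$. Just before step $n$, the two vectors make an angle at least $1/(2L)$. By \eqref{e.steer}, their lengths are at least a constant times $(\lambda/2L)^{n}$. By Lemma \ref{l.contract}, their difference is at most a constant times $(2\lambda)^{n}\|\gamma-\gamma'\|$. Therefore
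$$\|\gamma-\gamma'\|\geq\kappa\,(4L)^{-n},$$
where $\kappa>0$ depends on $\sigma$ and $\lambda$ but not on $n$, $\gamma$ or $\gamma'$.

Give $\cN_0^{\mathbb N}$ the uniform Bernoulli measure. If $Z\subset K^\sx$ has diameter less than $\kappa(4L)^{-n}$, then all the sequences followed by elements of $Z$ have the same first $n$ terms. They lie in a set of measure $(\#\cN_0)^{-n}\leq(4L)^{-3n/2}$. So, for any $Z\subset K^\sx$, these sequences lie in a set of measure at most a fixed constant times $(\diam Z)^{3/2}$. By Proposition \ref{p.thin}, almost every sequence is followed by no element of $K^\sx$.

Fix such a sequence. Along it, each pair is eventually outside and then remains outside. Since $K^\sx$ is compact, one finite initial segment works for all the pairs.
\end{proof}

By Lemma \ref{l.cone}, the family $(T_{\sigma'}\bar\gamma,T_{\sigma'}\gamma_p)$ is still crossing.

\begin{proof}[Proof of Proposition \ref{p.step}]
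Write $\sigma'=(\sigma_1,\dots,\sigma_l)$. Take $N$ so large that $\omega^i_n=\rest$ for all $n\geq N$. Obtain $\boldsymbol\omega'$ from $\boldsymbol\omega$ by replacing the $i$-th word with the word
$$\omega'=(\omega^i_1,\dots,\omega^i_N,\ \sigma_l,\dots,\sigma_1,\ \sx,\ \rest,\rest,\dots).$$
As $N\to\infty$, we have $\boldsymbol\omega'\to\boldsymbol\omega$ and $y(\boldsymbol\omega')\to y(\boldsymbol\omega)$.

The graph $\bar\gamma=T_\sx\gamma_\rest$ depends continuously on $y$, and $K^\sx$ depends upper semicontinuously on $y$. Keeping the graphs $\gamma_p$ fixed, the following three statements are therefore open conditions on $y$:
\begin{itemize}
\item[--] all the $\gamma_p$ lie in $f_y^{n_0}(V)$;
\item[--] the family $(T_{\sigma'}\bar\gamma,T_{\sigma'}\gamma_p)$ is crossing;
\item[--] the conclusion of Lemma \ref{l.miss} holds.
\end{itemize}
They do not involve $N$, so they hold at $y(\boldsymbol\omega')$ for large $N$. From now on we work at this parameter. Note that $\gamma^{\omega'}_{N+l}=\bar\gamma$.

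We check that $\boldsymbol\omega'$ is sound. The finitely many old occurrences of $\sx$, in all the words, remain harmless for large $N$ by (H2). The new occurrence is harmless by the third statement above and Lemma \ref{l.cone}. All other positions are harmless by (H1).

Now apply to the crossing family the branches $\omega^i_N,\dots,\omega^i_1$ and then the gate. By Lemma \ref{l.cone} we obtain a crossing family $(T_*\gamma_0^{\omega'},\tilde\gamma_p)$, with vectors $u(p)$ of length $O(\lambda)$, such that $\angle(u(p),-e_1)>\pi/3$ on $\partial\Omega$. The graphs $\tilde\gamma_p$ lie in an iterate of $V$. By \eqref{e.zetau}, the map $p\mapsto P(\tilde\gamma_p)$ satisfies the hypotheses of Lemma \ref{l.escape}.

So there are $p$ and a first time $n$ at which $\phi^n(P(\tilde\gamma_p))$ has $|\zeta|>3r$, and at that time $|\zeta|<3.1r$. The central parts of the graphs $T_0^{n'}\tilde\gamma_p$ have slope less than $\rho<r/10$. By induction they stay in $D_i(4)\times B$ for $n'\leq n$, so \eqref{e.semi} applies at each step. The central part of $T_0^n\tilde\gamma_p$ thus has a point whose $w$-coordinate lies outside all the balls $D_{i'}(2)$. By Lemma \ref{l.reach}, $V$ reaches every tube.
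\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Let $V_1,V_2,\dots$ be a basis of nonempty open sets of $M$. The element of $\cW^k$ whose words are constantly equal to $\rest$ is finite, and it is sound by (H1). Starting from $\cW^k$, we build a binary tree of nested cylinders, each containing a finite sound element.

Given a cylinder of generation $n-1$, Proposition \ref{p.step} provides two distinct finite sound elements in it for which $V_n$ reaches every tube. Reaching a tube is an open condition. By this and (H2), they have disjoint cylinder neighborhoods, inside the given cylinder, on which $V_n$ reaches every tube and the first $n$ positions of every word are harmless. These are the cylinders of generation $n$.

By compactness, each infinite path in the tree determines at least one $\boldsymbol\omega\in\cW^k$. It is sound, and under $f_{y(\boldsymbol\omega)}$ every nonempty open set reaches every tube. Proposition \ref{p.srb} gives all the conclusions of the theorem; there are no other physical measures because the $k$ basins cover almost every point. Different paths give different parameters by Lemma \ref{l.invariant}, so there are uncountably many.
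\end{proof}

\section{Final comments}\label{s.final}

The five dimensions have distinct roles. One is expanded. One is strongly contracted and keeps the gate apart from the neutral branch, so that the connection \eqref{e.touch} is compatible with injectivity. The remaining three form the center.

The sum in the proof of Proposition \ref{p.thin} can be made small only for exponents larger than $1$, while Lemma \ref{l.miss} needs an exponent smaller than the dimension of the sphere of directions. The argument therefore fails for a two-dimensional center, which is the setting of \cite{BP}.

\begin{quest}
Do generic finite-parameter families of diffeomorphisms of a closed $3$-manifold avoid hyperbolic SRB measures with intermingled basins? What happens in dimension $4$?
\end{quest}

The number $5k$ is probably not optimal, since the freedom in the choice of the words could replace some of the parameters $y_i$. However, each of our attractors needs a nonhyperbolic fixed point of its own.

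\begin{quest}
Is there an open set of families on a closed manifold in which intermingled basins occur for a set of parameters of positive Lebesgue measure?
\end{quest}

\end{document}
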